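# The Matoušek–Ziegler hierarchy from three short lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the Hierarchy Theorem of Matoušek and Ziegler, which compares the topological lower bounds for the chromatic number. The main observation is that the box complex is the nerve of a cover of the Lovász complex in which all nonempty intersections are cones. This gives equivariant maps in both directions with no intermediate complex, and the same lemma proves the other equality of indices. The five inequalities follow from two further lemmas. The only topological theorem we quote in the proof is the Borsuk–Ulam theorem.

## 1. The theorem

**Complexes and index.** All simplicial complexes are finite and contain the empty face. The order complex $\Delta Q$ of a poset $Q$ has the chains of $Q$ as faces. Families of sets are ordered by inclusion.

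A *$\mathbb Z_2$-complex* is a complex $X$ with a simplicial involution $\nu$. Its barycentric subdivision $\operatorname{sd}X=\Delta(X\setminus\{\emptyset\})$ has the same underlying space $\|X\|$, with the same involution.

The *index* $\operatorname{ind}X$ is the least $k\ge -1$ for which there is a continuous map $f:\|X\|\to\mathbb R^{k+1}\setminus\{0\}$ that is *odd*, meaning $f(\nu x)=-f(x)$. Normalizing $f$ gives the usual definition by maps to $S^k$. The empty space has index $-1$. A continuous equivariant map $\|X\|\to\|Y\|$ implies $\operatorname{ind}X\le\operatorname{ind}Y$.

Write $S\uplus T=\{+s:s\in S\}\cup\{-t:t\in T\}$. On complexes of such signed sets, the involution changes all signs. The *deleted join* of a complex $M$ is
$$M^{*2}_\Delta=\{S\uplus T: S,T\in M,\ S\cap T=\emptyset\}.$$

**Complexes of a graph.** Let $G$ be a finite simple graph with vertex set $V\neq\emptyset$. For $U\subseteq V$, let $U^*$ be the set of common neighbors of $U$, so that $\emptyset^*=V$ and $V^*=\emptyset$. The operation $*$ reverses inclusion, and
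$$U\cap U^*=\emptyset,\qquad U\subseteq W^*\iff W\subseteq U^*.$$
Hence $U\subseteq U^{**}$ and $U^{***}=U^*$. Call $C$ *closed* if $C^{**}=C$. Then every $U^*$ is closed, and $*$ is an order-reversing involution on the closed sets. The two *box complexes* and the *Lovász complex* are
$$\begin{aligned}
\mathsf B_0(G)&=\{U\uplus W: U\subseteq W^*\},\\
\mathsf B(G)&=\{U\uplus W: U\subseteq W^*,\ U^*\ne\emptyset,\ W^*\neq\emptyset\},\\
\mathsf L(G)&=\Delta\{C: C\text{ closed},\ C\neq\emptyset,V\}.
\end{aligned}$$
The involution on $\mathsf L(G)$ is $C\mapsto C^*$.

**Complexes of a set system.** Let $\mathcal F$ be a nonempty family of nonempty subsets of $[n]$. The Kneser graph $\mathrm{KG}(\mathcal F)$ has vertex set $\mathcal F$, and its edges are the pairs of disjoint sets. Put
$$\mathsf K=\{S\subseteq[n]: S\text{ contains no member of }\mathcal F\},\qquad \mathsf D=\mathsf K^{*2}_\Delta,\qquad \mathsf O=(2^{[n]})^{*2}_\Delta .$$
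The complex $\mathsf O$ is the boundary of the $n$-dimensional cross-polytope with the antipodal involution. The Borsuk–Ulam theorem therefore says that $\operatorname{ind}\mathsf O=n-1$.

The *colorability defect* $\operatorname{cd}_2(\mathcal F)$ is the least number of white points in a red, blue and white coloring of $[n]$ in which no member of $\mathcal F$ is all red or all blue.

For a complex $M$ and a convex polytope $P$, we write $M\subseteq\partial P$ if the vertices of $M$ can be identified with distinct vertices of $P$ so that every nonempty face of $M$ is the vertex set of a proper face of $P$.

**Hierarchy Theorem** (Matoušek and Ziegler [MZ, Theorem 1]). *For $G=\mathrm{KG}(\mathcal F)$,*
$$\begin{aligned}
\chi(G)\ &\overset{\rm(H1)}{\ge}\ \operatorname{ind}\mathsf B(G)+2\ \overset{\rm(H2)}{=}\ \operatorname{ind}\mathsf L(G)+2\\
&\overset{\rm(H3)}{\ge}\ \operatorname{ind}\mathsf B_0(G)+1\ \overset{\rm(H4)}{=}\ \operatorname{ind}\Delta(\mathsf O\setminus\mathsf D)+1\\
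&\overset{\rm(H5)}{\ge}\ n-1-\operatorname{ind}\mathsf D .
\end{aligned}$$
*Moreover:*

- (H6) *$n-1-\operatorname{ind}\mathsf D\ge d$ whenever $\mathsf K\subseteq\partial P$ for an $(n-d)$-dimensional polytope $P$.*
- (H7) *$n-1-\operatorname{ind}\mathsf D\ge n-1-\dim\mathsf D=\operatorname{cd}_2(\mathcal F)$.*

The nonemptiness assumptions on $\mathcal F$ are implicit in [MZ]. The value $-1$ for the index of the empty space is forced by (H7) when $\mathcal F$ contains all singletons. We do not need the assumption of [MZ] that $G$ has no isolated vertices.

## 2. Previous proofs and what is new

The theorem compares bounds that originate with Lovász, Sarkaria, Bárány, and Dol'nikov and Kříž. See [MZ] for the history, [M] for a textbook account of the methods, and [DM] for a recent survey.

Most of the work lies in (H2). I know of three proofs, and each passes through intermediate complexes.

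- Matoušek and Ziegler [MZ, §5] use a further box complex $\mathsf B_{\rm chain}(G)$ and four maps, their (M3), (M7), (M8) and (M9). The resulting map to $\mathsf L(G)$ is defined on the third barycentric subdivision of $\mathsf B(G)$.
- Csorba, Lange, Schurr and Waßmer [CLSW] use the shore subdivision, a doubled Lovász complex, and a halved doubled Lovász complex defined by a linear order on the closed sets. With a further argument they obtain an equivariant deformation retraction.
- Živaljević [Ž] uses box, interval and chain posets, together with theorems of Quillen and Bredon. He obtains equivariant homotopy equivalences for both (H2) and (H4).

**The new idea** is to cover $\mathsf L(G)$ by the subcomplexes spanned by $\{C:v\in C\}$ and by $\{C:v\in C^*\}$, for $v\in V$. The nerve of this cover is exactly $\mathsf B(G)$, and every nonempty intersection has a least or a greatest element. Both maps needed for (H2) can be read off from this, each on a single barycentric subdivision and without choices. To my knowledge this proof has not appeared before.

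The second simplification is that the seven relations need only three arguments:

| Here | Proves | Replaces in [MZ] |
|---|---|---|
| Lemma 1 | (H2), (H4) | six maps and the complex $\mathsf B_{\rm chain}(G)$ |
| Lemma 2 | (H3), (H5), (H7) | a map to a suspension and three quoted index inequalities |
| Lemma 3 | (H1), (H6) | the homeomorphism type of $\mathsf B(K_m)$ and a deleted join of spheres |

**Credit for the tools.** Lemma 1 is an elementary case of the equivariant nerve lemma [HH, Lemma 2.5], and we prove it directly. Its first map is the standard nerve map [B, §10]. Its second map sends an intersection to a cone point, a device Csorba [C, §5] used for a different cover. In the case (H4), the two maps are essentially (M6) of [MZ]. It is reported in [MZ, §5] that Lovász used the nerve theorem to prove that $\mathsf L(G)$ and $\mathsf B_{\rm chain}(G)$ are homotopy equivalent.

Lemma 2 and its use for (H5) are due to Sarkaria [S]; see [M, §5.7]. Lemma 3 uses the formula of [MZ, §6], applied directly to the polytope.

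## 3. The proof

### 3.1. The equalities (H2) and (H4)

**Lemma 1.** *Let $X$ be a $\mathbb Z_2$-complex, and let $Q$ be a finite poset with an involution $\nu$ that preserves or reverses the order. Let $\varphi$ be an equivariant function from $Q$ to the faces of $X$, not necessarily monotone. Suppose that:*

- (a) *for every nonempty chain $\tau$ in $Q$, the faces $\varphi(q)$, $q\in\tau$, have a common vertex;*
- (b) *for every nonempty face $\sigma$ of $X$, the set $Q_\sigma=\{q\in Q:\sigma\subseteq\varphi(q)\}$ has a least or a greatest element.*

*Then $\operatorname{ind}\Delta Q=\operatorname{ind}X$.*

*Proof.* By (a), the rule $\tau\mapsto\bigcap_{q\in\tau}\varphi(q)$ sends nonempty faces of $\Delta Q$ to nonempty faces of $X$. It is equivariant and reverses inclusion, so it is an equivariant simplicial map $\operatorname{sd}\Delta Q\to\operatorname{sd}X$.

For the other direction, let $E(\sigma)$ consist of the least and the greatest element of $Q_\sigma$, whichever exist. It is nonempty by (b). If $\sigma\subseteq\sigma'$, then $E(\sigma')\subseteq Q_\sigma$, so every element of $E(\sigma)$ is comparable with every element of $E(\sigma')$. Hence, for each chain $\sigma_0\subset\dots\subset\sigma_k$ of nonempty faces, $E(\sigma_0)\cup\dots\cup E(\sigma_k)$ is a face of $\Delta Q$.

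We can therefore send each vertex $\sigma$ of $\operatorname{sd}X$ to the barycenter of $E(\sigma)$ and extend affinely to a map $\|\operatorname{sd}X\|\to\|\Delta Q\|$. This map is equivariant, since $\nu Q_\sigma=Q_{\nu\sigma}$ and so $\nu E(\sigma)=E(\nu\sigma)$. ∎

**Proof of (H2).** Take $X=\mathsf B(G)$, and let $Q$ consist of the closed sets other than $\emptyset$ and $V$. Put
$$\varphi(C)=C\uplus C^*.$$
Both $C^*$ and $C^{**}=C$ are nonempty, so $\varphi(C)$ is a face of $\mathsf B(G)$. Also $\varphi(C^*)=C^*\uplus C$, so $\varphi$ is equivariant.

For (a), take the vertex $+v$, where $v$ lies in the smallest set of the chain.

For (b), let $U\uplus W$ be a nonempty face. Condition (b) is preserved by the involution, so we may assume $W\neq\emptyset$. We have
$$Q_{U\uplus W}=\{C\in Q: U\subseteq C\subseteq W^*\}.$$
By the definition of $\mathsf B(G)$, the closed set $W^*$ is nonempty and contains $U$. It is not $V$, since it misses $W$. So $W^*$ is the greatest element of $Q_{U\uplus W}$. ∎

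**Proof of (H4).** Take $X=\mathsf B_0(G)$ and $Q=\mathsf O\setminus\mathsf D$. Thus $Q$ consists of the $S\uplus T$ such that $S,T\subseteq[n]$ are disjoint and at least one of them contains a member of $\mathcal F$. Put
$$\varphi(S\uplus T)=\{F\in\mathcal F:F\subseteq S\}\uplus\{F\in\mathcal F:F\subseteq T\}.$$
This is a nonempty face of $\mathsf B_0(G)$, and $\varphi$ is equivariant. It preserves inclusion, so (a) holds.

For (b), let $U\uplus W$ be a nonempty face of $\mathsf B_0(G)$. The sets $\bigcup U$ and $\bigcup W$ are disjoint, and at least one of them contains a member of $\mathcal F$. So $(\bigcup U)\uplus(\bigcup W)$ lies in $Q$, and it is the least element of $Q_{U\uplus W}$. ∎

### 3.2. The inequalities (H3), (H5) and (H7)

**Lemma 2** (Sarkaria's inequality). *If $Y$ is an invariant subcomplex of a $\mathbb Z_2$-complex $X$, then*
$$\operatorname{ind}X\le\operatorname{ind}Y+\operatorname{ind}\Delta(X\setminus Y)+1.$$
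*In particular, $\operatorname{ind}X\le\operatorname{ind}Y+1$ if the faces in $X\setminus Y$ can be given signs so that $\sigma$ and $\nu\sigma$ get opposite signs and comparable faces get equal signs.*

*Proof.* Every face of $\operatorname{sd}X$ is the disjoint union of a face of $\operatorname{sd}Y$ and a face of $\Delta(X\setminus Y)$. So every point of $\|\operatorname{sd}X\|$ is uniquely of the form $(1-t)y+tz$, with $y\in\|\operatorname{sd}Y\|$, $z\in\|\Delta(X\setminus Y)\|$ and $0\le t\le1$. Here $y$ is omitted if $t=1$, and $z$ is omitted if $t=0$.

Let $f$ and $g$ be continuous, odd, nowhere zero maps from these two spaces to $\mathbb R^{a+1}$ and $\mathbb R^{b+1}$. Then
$$(1-t)y+tz\ \longmapsto\ \bigl((1-t)f(y),\ t\,g(z)\bigr)\in\mathbb R^{a+b+2}$$
is odd and nowhere zero. It is continuous, also at $t=0$ and $t=1$, because $f$ and $g$ are bounded. This proves the inequality.

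Signs as in the last assertion define an odd map $\|\Delta(X\setminus Y)\|\to\{\pm1\}$, so $\operatorname{ind}\Delta(X\setminus Y)\le0$. ∎

**Proof of (H3).** Take $X=\mathsf B_0(G)$ and $Y=\mathsf B(G)$. A face $U\uplus W$ of $X$ with $U$ and $W$ both nonempty lies in $Y$, since $U^*\supseteq W$ and $W^*\supseteq U$. So in each face of $X\setminus Y$ all vertices have the same sign. Give the face that sign. Lemma 2 yields $\operatorname{ind}\mathsf B_0(G)\le\operatorname{ind}\mathsf B(G)+1$. ∎

**Proof of (H5).** Apply Lemma 2 with $X=\mathsf O$ and $Y=\mathsf D$, and use $\operatorname{ind}\mathsf O=n-1$. ∎

**Proof of (H7).** For $j\ge0$, let $X$ and $Y$ be the $j$-skeleton and the $(j-1)$-skeleton of $\mathsf D$. Distinct faces in $X\setminus Y$ are incomparable. Give $S\uplus T$ the sign with which $\min(S\cup T)$ occurs in it. By Lemma 2, passing from $Y$ to $X$ raises the index by at most one. The $(-1)$-skeleton has index $-1$, so $\operatorname{ind}\mathsf D\le\dim\mathsf D$.

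Now read $S$ as red, $T$ as blue, and the rest of $[n]$ as white. The faces $S\uplus T$ of $\mathsf D$ are then exactly the colorings allowed in the definition of $\operatorname{cd}_2(\mathcal F)$. A largest face has $\dim\mathsf D+1$ vertices, so $\operatorname{cd}_2(\mathcal F)=n-1-\dim\mathsf D$. ∎

### 3.3. The inequalities (H1) and (H6)

**Lemma 3.** *If $M\subseteq\partial P$ for a $k$-dimensional convex polytope $P$, then $\operatorname{ind}M^{*2}_\Delta\le k-1$.*

*Proof.* Place $P$ in $\mathbb R^k$ with the origin in its interior, and let $p_i$ be the position of the vertex $i$ of $M$. Send $\pm i$ to $\pm p_i$ and extend affinely. This gives an odd map $\|M^{*2}_\Delta\|\to\mathbb R^k$.

A point of the face $S\uplus T$ goes to $y$, to $-z$, or to $(1-t)y-tz$ with $0<t<1$, where $y$ and $z$ lie in the faces of $P$ spanned by $S$ and by $T$. Boundary points of $P$ are nonzero, which settles the first two cases. In the third case $y\ne z$, because faces with no common vertex are disjoint. A ray from the origin meets $\partial P$ only once, so $(1-t)y\neq tz$. Thus the map has no zero. ∎

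**Proof of (H6).** Apply Lemma 3 with $M=\mathsf K$ and $k=n-d$. ∎

**Proof of (H1).** Let $c:V\to[m]$ be a proper coloring with $m=\chi(G)$. Let $M$ consist of the proper subsets of $[m]$, so that $M$ is the boundary of an $(m-1)$-dimensional simplex.

If $U\uplus W\in\mathsf B(G)$, then $c(U)$ and $c(W)$ are disjoint. Neither is all of $[m]$, because each misses the color of a common neighbor. So $\pm v\mapsto\pm c(v)$ is an equivariant simplicial map $\mathsf B(G)\to M^{*2}_\Delta$. Lemma 3 gives $\operatorname{ind}\mathsf B(G)\le m-2$. ∎

This completes the proof of the Hierarchy Theorem.

## 4. A remark on homotopy types

This remark is not used above. It shows that Lemma 1 also recovers the equivariant homotopy equivalences behind (H2) and (H4), known from [CLSW] and [Ž], if one allows the two standard theorems used in [Ž, §2].

*Quillen's fiber theorem* says that an order-preserving or order-reversing map $h:R\to R'$ of finite posets induces a homotopy equivalence if $\Delta\{x\in R:h(x)\ge r\}$ is contractible for every $r\in R'$. Apply it to $h(\tau)=\bigcap_{q\in\tau}\varphi(q)$. The complex belonging to a face $\sigma$ is $\operatorname{sd}\Delta Q_\sigma$, and $\Delta Q_\sigma$ is a cone by (b). So $h$ is a homotopy equivalence.

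*Bredon's theorem* says that an equivariant simplicial map of free $\mathbb Z_2$-complexes that is a homotopy equivalence is a $\mathbb Z_2$-homotopy equivalence. The action on $\mathsf L(G)$ is free because $C$ and $C^*$ are disjoint and nonempty, hence incomparable. The other three complexes lie in boundaries of cross-polytopes, where the action is antipodal. Therefore
$$\mathsf B(G)\simeq_{\mathbb Z_2}\mathsf L(G)\qquad\text{and}\qquad \mathsf B_0(G)\simeq_{\mathbb Z_2}\Delta(\mathsf O\setminus\mathsf D).$$
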